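# Scaling relations for evolving networks with fluctuating strength of nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation $\beta(\gamma-1)=1$ between the exponent of degree growth and the exponent of the degree distribution was proposed as a universal law of scale-free growing networks. We show that the general law is the inequality $\beta(\gamma-1)\le1$, find when it becomes an equality, and prove that it cannot be improved. Linear preferential linking produces every pair of exponents with $\gamma>2$ and $0<\beta(\gamma-1)\le1$. To prove this, we solve a network whose nodes redraw their strength from time to time. We obtain its exact degree distribution, the spectrum of growth exponents, and the limit law of the largest degrees. An arbitrarily small rate of redrawing breaks the equality and deprives the oldest nodes of their lead. Capture of a finite fraction of links by strong nodes survives up to a critical rate, which we find explicitly.

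## I. INTRODUCTION

A network growing by preferential linking [2,3] is usually characterized by two exponents. Its degree distribution is $P(k)\propto k^{-\gamma}$, and the mean degree at time $t$ of the node born at time $s$ is $\overline k(s,t)\propto(t/s)^\beta$. Dorogovtsev and Mendes [1] argued that, under linear growth, one always has

$$\beta(\gamma-1)=1. \tag{1}$$

In their picture, the degree of a node has the single scale $(t/s)^\beta$, and the oldest nodes fix the cut-off of the distribution at $k\sim t^\beta$. They also showed how a strong node captures a finite part of all links.

Nodes with random but permanent strength (fitness) [4] are now well understood. The degree distribution and the capture threshold were established in Refs. [5,6], and the largest degrees were studied in Ref. [7]. Strengths decaying with age were treated in Ref. [8]. Equation (1) is known to fail when new nodes inherit links from old ones. Such networks can be multifractal [9], and a strict inequality was recently proved for a duplication model [10], whose nodes are already born with a heavy-tailed degree.

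Much less is known when the strength of each node keeps fluctuating. Cipriani and Fontanari [11] introduced models of this kind. They excluded capture for strengths with a bounded memory and left the degree distributions as conjectures. They also pointed out the main obstacle: the usual embedding into a branching process loses its independence. For independent multiplicative processes with prescribed random rates, the tail exponent is known to obey an equation of the Cramér–Kesten type [12,13]. In a network, the rates are not prescribed, because all nodes compete for the same links.

We first use general considerations and then a minimal model. In Sec. II we replace Eq. (1) by a law valid for any scale-invariant growth. In Sec. III we introduce a network with redrawn strengths and state the results for it. Section IV contains the central step, a proof that its nodes become independent. In Sec. V we find the exponents and show that they fill the whole region permitted by Sec. II. The cut-off is found in Sec. VI, and capture of links is studied in Sec. VII. In Sec. VIII we discuss the continuous approach and the limits of our results.

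Angular brackets denote expectations. The letters $C$ and $c$ denote positive constants that may change from line to line.

## II. SCALING RELATIONS FOR SCALE-FREE NETWORKS

Let one node be added per time step, and let degrees never decrease. We shift degrees by a constant so that they are positive. Suppose that the growth is scale-invariant: as $s\to\infty$ with $\ln(t/s)\to u$, the degree of node $s$ converges in distribution to a variable $K(u)$. The logarithmic age $u$ of a uniformly chosen node has density $e^{-u}$. Hence the degree $K$ of this node satisfies

$$\langle K^\theta\rangle=\int_0^\infty dv\,e^{-v}\langle K(v)^\theta\rangle\ \ge\ e^{-u}\langle K(u)^\theta\rangle \tag{2}$$

for all $u,\theta\ge0$. The inequality follows from monotonicity in $v$. Introduce the spectrum of growth exponents,

$$\zeta(\theta)=\limsup_{u\to\infty}u^{-1}\ln\langle K(u)^\theta\rangle,\qquad \beta=\zeta(1).$$

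By Hölder's inequality, $\zeta$ is convex. Since $\zeta(0)=0$, the ratio $\zeta(\theta)/\theta$ is nondecreasing.

Let the network be scale-free, $\mathrm{Prob}(K\ge k)=k^{-\alpha+o(1)}$, where $\alpha\equiv\gamma-1$. Then $\langle K^\theta\rangle$ is finite for $\theta<\alpha$ and infinite for $\theta>\alpha$. Equation (2) gives $\zeta(\theta)\le1$ in the first case and $\zeta(\theta)\ge1$ in the second. For $1<\theta<\alpha$ it follows that $\beta\le\zeta(\theta)/\theta\le1/\theta$. Therefore

$$\beta(\gamma-1)\le1\qquad(\gamma>2). \tag{3}$$

If $\zeta$ is finite at some point beyond $\alpha$, it is continuous at $\alpha$, and

$$\zeta(\gamma-1)=1. \tag{4}$$

In this case, for $\gamma>2$, convexity shows that *Eq. (1) holds if and only if $\zeta$ is linear on $[0,\gamma-1]$.*

Reference [1] infers a single degree scale from the normalization of the distribution of $K(u)$. This amounts to assuming that $\zeta$ is linear. We now show that linear preference does not ensure it.

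## III. A NETWORK WITH REDRAWN STRENGTHS

### A. The model

We start from the directed model of Ref. [1]. A node is born with $n$ incoming links and has additional attractiveness $A$. We call $w=q+A$ the weight of a node of in-degree $q$, and put

$$a=n+A>0,\qquad M=m+a,$$

where $m\ge1$ is an integer.

At $t=1$ there is one node. In the step $t\to t+1$, we distribute $m$ links one after another. Each goes to a node $s\le t$ with probability proportional to $G_s(t)\,w_s$, and the weights are updated after every link. Node $t+1$ is then added. The total weight at time $t$ is $Mt-m$.

The strengths $G_s(t)$ of different nodes are independent, and they do not depend on the links. A node draws its strength from a distribution $\mu$ at birth. It draws a new one at each point of a Poisson process of intensity $r\,dt/t$, with $r>0$. Thus about $r$ randomly chosen nodes change their strength at each step.

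The distribution $\mu$ is arbitrary, except that its support has a lowest point $g_->0$ and a highest point, which we scale to $1$. We write $\mu(\varphi)=\int\varphi\,d\mu$, and $\overline g$ for the mean strength. Setting $r=0$ would give the model of Ref. [4].

### B. Phases of the network

Define

$$J(\xi)=\int\frac{g\,\mu(dg)}{\xi-g},\qquad J_1=J(1)\le\infty,\qquad \kappa=\frac{a+rM}{m}>r .$$

When $\kappa J_1>1$, define $\lambda>1$ and $h$ by

$$\kappa J(\lambda)=1,\qquad h=\frac{1+r}{\lambda}. \tag{5}$$

Let $\lambda'>1$ solve $rJ(\lambda')=1$ if $rJ_1>1$, and put $\lambda'=1$ otherwise. Then $\lambda'<\lambda$.

For $\kappa J_1>1$ and any $\mu$ that is not a single point, we prove the following.

1. The degree distribution converges almost surely to Eq. (19), which is scale-free with
$$\gamma=1+\lambda/\lambda' . \tag{6}$$
2. The spectrum $\zeta$ is given by Eq. (18), and $h\overline g<\beta<1/(\gamma-1)$. Every fixed node grows as $t^{h\overline g+o(1)}$.
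3. The largest degrees are of order $t^{1/(\gamma-1)+o(1)}$ and have a Poisson limit. For $rJ_1\ne1$, their owners are born at times $t^{\sigma_*+o(1)}$, with $0<\sigma_*<1$ given by Eq. (23).

For $\kappa J_1<1$, we prove that a vanishing fraction of nodes captures a finite fraction of links, in the sense of Eq. (25).

### C. Equations of evolution

For a bounded function $\varphi$ of the strength, with supremum norm $\|\varphi\|$, put

$$x_t(\varphi)=\frac1t\sum_{s\le t}w_s(t)\,\varphi(G_s(t)),\qquad h_t=\frac{m}{x_t(g)},\qquad Q_t=\sum_{s\le t}\Big(\frac{w_s}{t}\Big)^2 .$$

Here $g$ also denotes the identity function. We have $ag_-\le x_t(g)\le M$ and $Q_t\ge a^2/t$.

Let $E_t$ be the expectation given the history up to time $t$, and let $\Delta$ denote the increment in one step. The normalization changes by $O(1)$ within a step. Hence the number $N_s\le m$ of links received by node $s$ satisfies

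$$E_tN_s=\frac{h_tG_sw_s}{t}\,[1+O(1/t)]. \tag{7}$$

Each node independently redraws its strength during the step with probability $r/t+O(t^{-2})$. Adding the contributions of links, redrawing and the new node, we get

$$E_t\Delta x(\varphi)=\frac1t\big[h_tx_t(g\varphi)-(1+r)x_t(\varphi)+(a+rM)\mu(\varphi)\big]+O(\|\varphi\|/t^2).$$

The last term in the square brackets has the form familiar from Kingman's model of selection and mutation [14]. Since $a+rM=\kappa h_tx_t(g)$, it can be absorbed into a *fixed linear operator*:

$$E_t\Delta x(\varphi)=\frac1t\big[h_tx_t(\hat L\varphi)-(1+r)x_t(\varphi)\big]+O(\|\varphi\|/t^2),\qquad \hat L\varphi=g\varphi+\kappa\mu(\varphi)g. \tag{8}$$

The independent redrawings contribute at most $C\|\varphi\|^2Q_t/t$ to the variance of $\Delta x(\varphi)$. Their mean and all other contributions to the increment are $O(\|\varphi\|/t)$. Therefore

$$E_t[\Delta x(\varphi)]^2\le C\|\varphi\|^2Q_t/t. \tag{9}$$

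For permanent strengths, the corresponding noise is summable, and the method of Ref. [6] uses this. Here it need not be summable, since one large node can change $h_t$ by a finite amount in a single step. We must control $h_t$ and the large nodes together.

## IV. DECOUPLING OF NODES

In Secs. IV–VI we assume $\kappa J_1>1$.

### A. Relaxation of the normalization

By Eq. (5), the function $\psi=g/(\lambda-g)$ satisfies $\hat L\psi=\lambda\psi$. The quantity $R_t=x_t(\psi)$ stays between two positive constants.

Put $\varphi_0=g-m/(hM)$. Using $1+\kappa=(1+r)M/m$, one checks that $\mu\big(\varphi_0/(\lambda-g)\big)=0$. Solving $(\xi-\hat L)\varphi=\varphi_0$ gives

$$(\xi-\hat L)^{-1}\varphi_0=\frac{\varphi_0}{\xi-g}+\frac{\kappa g}{\xi-g}\;\frac{\mu\big(\varphi_0/(\xi-g)\big)}{1-\kappa J(\xi)} .$$

In the region $|\xi|>1$, the function $J$ is nonreal off the real axis, negative for $\xi<-1$, and has negative derivative for $\xi>1$. So $1-\kappa J$ has only the simple zero $\lambda$, which is cancelled by the numerator. The right side is thus analytic for $|\xi|>1$. Cauchy's estimate gives $\sum_k\rho^{-k}\|\hat L^k\varphi_0\|<\infty$ for every $\rho>1$.

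Fix $\rho\in(1,\lambda)$, and define a bounded vector in $\ell^2$ and a scalar,

$$v_t=\big(\rho^{-k}x_t(\hat L^k\varphi_0)\big)_{k\ge0},\qquad \Psi_t=|v_t|^2R_t^{-2\rho/\lambda}.$$

The first component of $v_t$ is $m/h_t-m/h+O(1/t)$, so

$$|h_t-h|\le C(\Psi_t^{1/2}+1/t). \tag{10}$$

By Eq. (8), up to errors $O(t^{-2})$,

$$t\,E_t\Delta R=(\lambda h_t-1-r)R_t,\qquad t\,E_t\Delta v=\rho h_t\hat Sv_t-(1+r)v_t$$

(the errors refer to $E_t\Delta R$ and $E_t\Delta v$). Here $\hat S$ is the shift of components, which has norm $1$.

The function $|v|^2R^{-2\rho/\lambda}$ has bounded second derivatives on the range of $(v_t,R_t)$. Taylor's formula and Eq. (9) give

$$t\,E_t\Delta\Psi\le\Big[2(\rho h_t-1-r)-\frac{2\rho}{\lambda}(\lambda h_t-1-r)\Big]\Psi_t+CQ_t=-c_1\Psi_t+CQ_t, \tag{11}$$

with $c_1=2(1+r)(1-\rho/\lambda)>0$. The unknown $h_t$ has cancelled, so this bound holds in every state of the network.

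### B. Contribution of large nodes

Define

$$f(\theta,y)=\int\frac{\mu(dg)}{y+r-\theta hg}.$$

For $0<\theta<\lambda$, Eq. (5) gives

$$f(\theta,1)=\frac{1+J(\lambda/\theta)}{1+r},\qquad f(1,1)=\frac{M}{a+rM}<\frac1r. \tag{12}$$

We can therefore fix $p\in(1,2)$ with $p<\lambda$ and $rf(p,1)<1$. Put

$$\chi(g)=\frac1{1+r-phg},\qquad V_t=\sum_s\Big(\frac{w_s}{t}\Big)^p\chi(G_s).$$

Since $w_s\le Mt$, we have $Q_t\le CV_t$.

Equation (7) implies $E_t(w_s+N_s)^p\le w_s^p(1+ph_tG_s/t)+Cw_s^{p-1}/t$. Also $\sum_sw_s^{p-1}\le Ct$. Consequently,

$$E_t\Delta V\le\frac1t\sum_s\Big(\frac{w_s}t\Big)^p\big[(ph_tG_s-p-r)\chi(G_s)+rf(p,1)\big]+Ct^{-p}.$$

Using the identity $(phg-p-r)\chi=-1-(p-1)\chi$, we obtain

$$E_t\Delta V\le t^{-1}\big[p|h_t-h|-(p-1)\big]V_t+Ct^{-p}. \tag{13}$$

Set $\Phi_t=\Psi_t+C_0V_t$ with a large constant $C_0$. Equations (10), (11) and (13) provide $\epsilon_0>0$ and $0<\eta\le(p-1)/4$ such that, for large $t$,

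$$E_t\Delta\Phi\le-\eta\Phi_t/t+Ct^{-p}\qquad\text{whenever }\Phi_t\le\epsilon_0 .$$

Hence, for a suitable $C_1$ and large $t_2$, the process $(t/t_2)^\eta(\Phi_t+C_1t^{1-p})$, $t\ge t_2$, is a supermartingale until $\Phi_t$ first exceeds $\epsilon_0$.

Suppose that $\Phi_{t_2}\le\epsilon_0/4$ and $C_1t_2^{1-p}\le\epsilon_0/4$. By the maximal inequality, with conditional probability at least $1/2$,

$$\Phi_t\le\epsilon_0(t_2/t)^\eta\qquad\text{for all }t\ge t_2. \tag{14}$$

### C. Loss of dominance

We now show that the region $\Phi\le\epsilon_0/4$ is reached from *any* state with probability bounded below. Combining attainability with local stability is a standard device in stochastic approximation [15].

Choose $g_1>g_-$ with $mg_1<Mg_-$. Since $x_t(g)\ge g_-(M-m/t)$, we have $h_tg_1\le1-2c$ for large $t$, with some $c>0$.

Fix $T>1$ and $\delta>0$. Take a large $t_1$ and put $t_2=\lceil e^Tt_1\rceil$. Let $\mathcal B$ be the set of nodes with $w_s(t_1)>\delta t_1$. It has at most $M/\delta$ elements.

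Consider the event that every node of $\mathcal B$ redraws exactly once in $(t_1,t_2]$, does so before $2t_1$, and obtains a strength at most $g_1$. Given the history up to $t_1$, its probability is at least some $c_0(\delta,T)>0$. Condition on any such paths of the strengths in $\mathcal B$. The rules for the links and for all other strengths are unchanged.

Let $U_t=\sum_{s\in\mathcal B}w_s/t$ and $Q'_t=\sum_{s\notin\mathcal B}(w_s/t)^2$. Initially $Q'_{t_1}\le M\delta$. Equation (7) gives $E_t\Delta Q'\le C(Q'_t+1/t)/t$ throughout, and $E_t\Delta U\le-cU_t/t$ for $t\ge2t_1$. Thus, for $2t_1\le t\le t_2$,

$$\langle U_t\rangle\le M(2t_1/t)^c,\qquad \langle Q'_t\rangle\le Ce^{CT}(\delta+1/t_1).$$

During this interval, the nodes of $\mathcal B$ do not redraw. Equation (8) then acquires an error $O(\|\varphi\|U_t/t)$, and Eq. (9) holds with $Q'_t+1/t$ in place of $Q_t$. So Eq. (11) becomes

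$$t\,E_t\Delta\Psi\le-c_1\Psi_t+C(U_t+Q'_t+1/t).$$

Since $\Psi$ is bounded, summation from $2t_1$ gives, with some $c'>0$,

$$\langle\Psi_{t_2}\rangle\le Ce^{-c'T}+Ce^{CT}(\delta+1/t_1).$$

Hölder's inequality also gives $V_t\le C[U_t+(Q'_t)^{p-1}]$.

Choose $T$ large, then $\delta$ small, and then $t_1$ large. We obtain $\langle\Phi_{t_2}\rangle\le\epsilon_0/8$, so $\Phi_{t_2}\le\epsilon_0/4$ with conditional probability at least $1/2$.

Together with Eq. (14), this shows that the event $\Phi_t=O(t^{-\eta})$ has probability at least $c_0/4$, given the history up to any large time. By Lévy's zero–one law, these conditional probabilities tend to the indicator of the event. The event therefore has probability one, and

$$h_t=h+O(t^{-\eta/2})\qquad\text{almost surely}. \tag{15}$$

### D. Independent nodes

We use the clock construction of Athreya and Karlin [16]. Give each node an independent Yule process $Y_s$, which starts at $a$ and jumps from $w$ to $w+1$ at rate $w$. In step $t$, run the clock of node $s$ at speed $G_s(t)$ until $m$ jumps have occurred in the whole network. Call the duration of this step $\ell_t$. By lack of memory, this reproduces our model, with

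$$w_s(t)=Y_s(\Theta_s(t)),\qquad \Theta_s(t)=\sum_{j=s}^{t-1}G_s(j)\,\ell_j .$$

The duration $\ell_t$ is a sum of $m$ exponential times with rates $tx_t(g)+O(1)$. Hence $E_t\ell_t=h_t/t+O(t^{-2})$ and $E_t\ell_t^2=O(t^{-2})$. The martingale $\sum_jj^{1/4}(\ell_j-E_j\ell_j)$ is bounded in $L^2$ and converges. With Eq. (15), this gives

$$\sum_{j\ge t}\big[\ell_j-h\ln(1+1/j)\big]=O(t^{-\eta/2})\qquad\text{almost surely}.$$

Let $S_s(t)=\int_s^tG_s(t')\,dt'/t'$, and let $t_i$ be the redrawing times of node $s$. Summation by parts yields

$$|\Theta_s(t)-hS_s(t)|\le Cs^{-\eta/2}(1+D_s),\qquad D_s=\sum_i(s/t_i)^{\eta/2}.$$

Here $C$ is random but does not depend on $s$ or $t$. The bound includes the error of at most $2/t_i$ made in replacing the sum by an integral at each redrawing.

The variables $D_s$ are identically distributed and have exponential moments. So $D_s=O(\ln s)$ by the Borel–Cantelli lemma. We arrive at the main result of this section:

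$$w_s(t)=Y_s\big(hS_s(t)+\epsilon_{s,t}\big),\qquad \sup_{t\ge s}|\epsilon_{s,t}|=O(s^{-\eta/3})\quad\text{almost surely}. \tag{16}$$

The pairs $(Y_s,S_s)$ are independent. Apart from a vanishing error, the competition enters only through the number $h$.

## V. SCALING EXPONENTS

### A. Individual nodes

Let $S(u)$ be the integral over $[0,u]$ of a strength redrawn at rate $r$. Then $S_s(t)$ has the law of $S(\ln(t/s))$. By Eq. (16), the growth is scale-invariant, with

$$K(u)=Y(hS(u)).$$

All moments converge as well, because Eq. (7) gives $\langle w_s(t)^j\rangle\le C_j(t/s)^{C_j}$ for every integer $j$.

Recall that $e^{-\tau}Y(\tau)$ is a martingale, bounded in every $L^j$, with a positive Gamma-distributed limit. Consequently $\langle K(u)^\theta\rangle$ is within constant factors of $\langle e^{\theta hS(u)}\rangle$.

Let $\hat\Pi\varphi=\mu(\varphi)$, and let $(\cdot,\cdot)$ be the scalar product in $L^2(\mu)$. The Feynman–Kac formula reads

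$$\langle e^{\theta hS(u)}\rangle=(1,e^{u\hat H}1),\qquad \hat H=\theta hg-r+r\hat\Pi .$$

The operator $\hat H$ is bounded and self-adjoint. So $\zeta(\theta)$ is the top of the support of its spectral measure in the vector $1$, and

$$\langle e^{\theta hS(u)}\rangle\le e^{\zeta(\theta)u}. \tag{17}$$

Summing over the number of redrawings, we find

$$\int_0^\infty du\,e^{-yu}\langle e^{\theta hS(u)}\rangle=\sum_{j\ge0}r^jf(\theta,y)^{j+1}\qquad(y>\theta h-r).$$

For $y<\theta h-r$ the integral diverges, already through the paths without redrawing. Therefore

$$\zeta(\theta)=\inf\{y>\theta h-r:\ rf(\theta,y)<1\}. \tag{18}$$

For small $\theta$, the implicit function theorem gives

$$\zeta(\theta)=h\overline g\,\theta+\frac{h^2\,\mathrm{Var}\,G}{r}\,\theta^2+O(\theta^3).$$

Unless $\mu$ is a single point, $\zeta$ is not linear on any interval $[0,\theta]$. Then $\zeta(\theta)/\theta$ is strictly increasing.

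For a fixed node, Eq. (16) gives $\ln w_s(t)=hS_s(t)+O(1)$. By the law of large numbers, $w_s(t)=t^{h\overline g+o(1)}$ almost surely.

### B. Degree distribution

Put $Y(\tau)=a$ for $\tau<0$. For any $\delta>0$, Eq. (16) places $w_s(t)$ between the values $Y_s(hS_s(t)\pm\delta)$ for all $t$ and all but finitely many $s$. For each bound, the number of nodes above a given level is a sum of $t$ independent indicators.

Apply Hoeffding's inequality and the Borel–Cantelli lemma, and then let $\delta\to0$. The empirical distribution of weights converges almost surely to the law of $K=Y(\Theta)$. Here $\Theta=hS(u)$, and $u$ is exponential with mean $1$.

The law of $\Theta$ follows from a spectral argument of the kind used for reversible chains [17]. The operator $\hat D=1+r-r\hat\Pi$ is positive, and $\hat D1=1$. For small $\theta$,

$$\langle e^{\theta\Theta}\rangle=\frac{f(\theta,1)}{1-rf(\theta,1)}=\big(1,(\hat D-\theta hg)^{-1}1\big)=\int\frac{\nu(db)}{1-\theta b}.$$

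Here $\nu$ is the spectral measure of $h\hat D^{-1/2}g\hat D^{-1/2}$ in the vector $1$. It is a probability measure with compact support in $(0,\infty)$. Thus $\Theta$ is exponential with a random mean $b$ distributed according to $\nu$.

A Yule process observed at an exponential time of mean $b$ makes at least $j$ jumps with probability $\prod_{i<j}(a+i)/(a+i+1/b)$. We obtain the exact distribution

$$P(w)=\int\nu(db)\,\frac{\Gamma(a+1/b)}{b\,\Gamma(a)}\,\frac{\Gamma(w)}{\Gamma(w+1+1/b)},\qquad w=a,a+1,\dots \tag{19}$$

The top of the support of $\nu$ is $1/\alpha$, where $\alpha$ is the abscissa of convergence of $\langle e^{\theta\Theta}\rangle$. By Eq. (12), the condition $rf(\theta,1)<1$ means $rJ(\lambda/\theta)<1$. Hence $\alpha=\lambda/\lambda'>1$, which is Eq. (6).

At large $w$, the integral in Eq. (19) concentrates at $b=1/\alpha$, and

$$P(w)\simeq\frac{\alpha\,\Gamma(a+\alpha)}{\Gamma(a)}\,w^{-\gamma}\Lambda(w),\qquad \Lambda(w)=\int w^{\alpha-1/b}\,\nu(db). \tag{20}$$

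The factor $\Lambda$ varies slowly and tends to $\nu(\{1/\alpha\})$. There are two regimes.

- If $rJ_1>1$, then $\langle e^{\theta\Theta}\rangle$ has a simple pole at $\alpha$. The power law is pure, with $\Lambda(\infty)=[r^2\alpha\,\partial_\theta f(\alpha,1)]^{-1}$.
- If $rJ_1<1$, then $\langle e^{\alpha\Theta}\rangle$ is finite. In this case $\gamma=1+\lambda$, and $\Lambda$ tends to zero more slowly than any power.

Equation (4) and the strict growth of $\zeta(\theta)/\theta$ now give

$$h\overline g<\beta<\frac1{\gamma-1} \tag{21}$$

for every $r>0$ with $\kappa J_1>1$ and every $\mu$ that is not a single point.

As an example, take $m=a=r=1$ and equally likely strengths $1$ and $1/3$. Then $\lambda=(5+\sqrt{13})/3$ and $\lambda'=1+1/\sqrt3$. This gives $\gamma\approx2.82$ and $\beta\approx0.516$, whereas Eq. (1) would give $\gamma\approx2.94$.

### C. Range of the exponents

Let us show that Eq. (3) is the only restriction on $\beta>0$ and $\gamma>2$. Fix $\alpha>1$ and take $r=1/(\alpha-1)$. Let the strength equal $1$ with probability $\epsilon$ and equal $\epsilon$ otherwise, where $0<\epsilon\le1$.

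Treat $h$ as a free parameter for the moment. Then $\zeta(\theta)=Z_\epsilon(\theta h)$, where $Z_\epsilon(y)$ is the largest eigenvalue of

$$y\,\mathrm{diag}(1,\epsilon)-r+r\,ee^{\mathsf T},\qquad e=(\sqrt\epsilon,\sqrt{1-\epsilon})^{\mathsf T}.$$

This function is jointly continuous for $0\le\epsilon\le1$, with $Z_1(y)=y$ and $Z_0(y)=\max(y-r,0)$. The unique positive root $y_\epsilon$ of $Z_\epsilon(y)=1$ is continuous in $\epsilon$.

Choose $h=y_\epsilon/\alpha$, so that $\zeta(\alpha)=1$. Then $\beta=Z_\epsilon(y_\epsilon/\alpha)$ equals $1/\alpha$ at $\epsilon=1$ and tends to $0$ as $\epsilon\to0$. It therefore takes every value in $(0,1/\alpha]$.

It remains to realize this $h$. Since $\zeta(1)<1$, Eq. (18) shows that $\lambda=(1+r)/h>1$ and $rJ(\lambda)<1$. Put $\kappa=1/J(\lambda)$ and $a=m(\kappa-r)/(1+r)>0$. Then Eq. (5) holds.

Thus, *for every $m$, all pairs with $\gamma>2$ and $0<\beta(\gamma-1)\le1$ occur, already with two values of the strength.*

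## VI. CUT-OFF OF THE DISTRIBUTION AND THE LEADING NODES

Assume that $\mu$ is not a single point. Choose $k_t$ so that $t\,\mathrm{Prob}(K\ge k_t)\to1$. By Eq. (20), $k_t=t^{1/\alpha+o(1)}$, and $k_t\simeq Ct^{1/\alpha}$ if $rJ_1>1$.

For $|\delta|\le1$, Markov's inequality and Eq. (17) give

$$\mathrm{Prob}\big(Y(hS(u)+\delta)\ge k\big)\le C_\theta\,k^{-\theta}e^{\zeta(\theta)u}. \tag{22}$$

Fix $y>0$, and let $\pi_s$ be this probability at $u=\ln(t/s)$ and $k=yk_t$. For $0<\theta<\alpha$ we have $\zeta(\theta)<\theta/\alpha<1$, so $t^{\zeta(\theta)}k_t^{-\theta}\to0$. Up to a constant, this quantity bounds three things:

- the largest of the $\pi_s$;
- the error in replacing the monotone sum $\sum_s\pi_s$ by an integral;
- the contribution of ages $u>\ln t$ to $t\,\mathrm{Prob}(Y(\Theta+\delta)\ge yk_t)$.

Consequently $\sum_s\pi_s=t\,\mathrm{Prob}(Y(\Theta+\delta)\ge yk_t)+o(1)$.

Let $\tau_k$ be the time at which $Y$ reaches level $k$. Since $\Theta$ is a mixture of exponential variables,

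$$\mathrm{Prob}(\Theta+\delta\ge\tau_k)=\int\nu(db)\,e^{\delta/b}\langle e^{-\tau_k/b}\rangle+O\big(\mathrm{Prob}(\tau_k\le1)\big).$$

The error is exponentially small in $k$, and the integral concentrates at $b=1/\alpha$. Hence $\sum_s\pi_s\to e^{\alpha\delta}y^{-\alpha}$.

Now apply Eq. (16) with shifts $\pm\delta$, and let $\delta\to0$. The finitely many exceptional nodes grow as $t^{h\overline g+o(1)}\ll k_t$ and do not matter. With probability tending to one, the nodes above $yk_t$ are exactly those for which $Y_s(hS_s(t))\ge yk_t$.

These events are independent and have uniformly small probabilities. So the points $w_s(t)/k_t$ converge to a Poisson process with mean number $y^{-\alpha}$ of points above $y$. In particular,

$$\mathrm{Prob}\big(\max_sw_s(t)\le yk_t\big)\to\exp\big(-y^{-(\gamma-1)}\big).$$

By Eq. (21), the cut-off exceeds $t^\beta$ by a power of $t$.

To locate the leaders, fix $0<\sigma<1$. Sum Eq. (22) over $s\le t^\sigma$ with $\theta<\alpha$, or over $s\ge t^\sigma$ with $\theta>\alpha$. In both cases, the result is at most

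$$t^{\,\sigma+(1-\sigma)\zeta(\theta)-\theta/\alpha+o(1)} .$$

The exponent vanishes at $\theta=\alpha$, where its derivative is $(1-\sigma)\zeta'(\alpha)-1/\alpha$. Define

$$\sigma_*=1-\frac1{\alpha\,\zeta'(\alpha)} . \tag{23}$$

For $\theta$ close to $\alpha$, the first sum tends to zero if $\sigma<\sigma_*$, and the second if $\sigma>\sigma_*$. Thus the leaders are born at times $t^{\sigma_*+o(1)}$, with probability tending to one. Since $\alpha\zeta'(\alpha)>\zeta(\alpha)=1$, we have $0<\sigma_*<1$.

The derivative $\zeta'(\alpha)$ exists when $rJ_1\ne1$. For $rJ_1>1$ this follows from the implicit function theorem. For $rJ_1<1$, Eq. (18) gives $\zeta(\theta)=\theta h-r$ near $\alpha$, and then

$$\sigma_*=\frac r{1+r}.$$

## VII. CAPTURE OF LINKS BY STRONG NODES

For $\kappa J_1>1$, Eq. (12) gives $\langle K\rangle=a\langle e^\Theta\rangle=M$. The limiting distribution accounts for the entire weight. Hence, almost surely, any $o(t)$ nodes hold only $o(t)$ links.

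Now let $\kappa J_1<1$, that is,

$$r<r_c=\frac{m/J_1-a}{m+a}. \tag{24}$$

We use the logarithmic time average

$$[X]_N=\frac{\sum_{t\le N}\langle X_t\rangle/t}{\sum_{t\le N}1/t}.$$

First we bound $[h]_N$. Fix $\epsilon\in(0,1)$ and $T>0$, and take a window from $t_1$ to $t_2=\lceil e^Tt_1\rceil$. Consider the nodes that have strength above $1-\epsilon$ at $t_1$ and do not redraw in the window. Their number is binomial, and it exceeds $c_\epsilon e^{-rT}t_1$ with probability tending to one as $t_1\to\infty$.

Condition on all strength paths, on this event, and let $W_t$ be the total weight of these nodes. Equation (7) and the inequality $\ln(1+x)\ge x-x^2/2$ give

$$E_t\Delta\ln W\ge(1-\epsilon)h_t/t-C_{\epsilon,T}\,t^{-2}.$$

Since $W_{t_2}\le Mt_2$ and $h_t$ is bounded,

$$(1-\epsilon)\sum_{t_1\le t<t_2}\langle h_t\rangle/t\le(1+r)T+C_\epsilon+o(1).$$

Sum over consecutive windows, let $T\to\infty$, and then let $\epsilon\to0$. We obtain $\limsup_N[h]_N\le1+r$.

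Next, for $\xi>1$, put $\psi_\xi=g/(\xi-g)$ and $R_t=x_t(\psi_\xi)$. Then $\hat L\psi_\xi=\xi\psi_\xi-(1-\kappa J(\xi))\,g$. Equation (8) and the concavity of the logarithm give

$$t\,E_t\Delta\ln R\le\xi h_t-1-r-\frac{m(1-\kappa J(\xi))}{R_t}+O(1/t).$$

As $\ln R_t$ is bounded, averaging yields

$$\limsup_N\,[1/R]_N\le\frac{(\xi-1)(1+r)}{m(1-\kappa J(\xi))}.$$

By Jensen's inequality, $[R]_N\ge1/[1/R]_N$. Moreover, $(\xi-1)\psi_\xi\le\mathbf 1_{g>1-\epsilon}+(\xi-1)/\epsilon$. Letting $\xi\downarrow1$, we find, for every $\epsilon>0$,

$$\liminf_N\,\big[x(\mathbf 1_{g>1-\epsilon})\big]_N\ \ge\ \frac{m(1-\kappa J_1)}{1+r}>0. \tag{25}$$

The nodes counted here form a fraction $\mu((1-\epsilon,1])$ of the network. This fraction vanishes as $\epsilon\to0$, because $J_1<\infty$. Nevertheless, they hold a finite part of the links.

So $r_c$ is the exact threshold of capture. At $r=0$, the right side of Eq. (25) reduces to the condensate mass $m-aJ_1$ known for permanent strengths [5,6].

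## VIII. APPLICABILITY OF THE CONTINUOUS APPROACH

The continuous approach of Ref. [1] neglects two kinds of randomness. The first is the noise in the arrival of links, and Eq. (16) shows that it does not affect the exponents. Indeed, replacing $Y(\tau)$ by $ae^\tau$ leaves both $\zeta$ and $\gamma$ unchanged.

The second is the difference between the histories of nodes of equal age. Replacing their degrees by the common mean gives Eq. (1) and overestimates $\gamma$. The continuous approach should therefore be applied to each history of the strength, and the average should be taken afterwards.

Our results for the model have three limitations. We assumed that strengths are bounded away from zero. We did not treat the threshold $\kappa J_1=1$ itself. In the capture phase we proved only the time-averaged lower bound (25), not convergence of the degree distribution.

## CONCLUSIONS

The exponents of a scale-invariant growing network with $\gamma>2$ satisfy $\beta(\gamma-1)\le1$. When the moment spectrum is finite, the underlying law is $\zeta(\gamma-1)=1$, and the equality of Ref. [1] is the case of a linear spectrum. No stronger relation between $\beta$ and $\gamma$ exists, even for linear preference with identical newborn degrees.

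Redrawing of strengths separates three exponents that coincide in the classical models. A fixed node grows with exponent $h\overline g$, the mean degree with exponent $\beta$, and the largest degree with exponent $1/(\gamma-1)$. The leaders are not the oldest nodes, and none of them keeps its position forever.

As the rate $r$ increases, the network can pass through three regimes: capture for $r<r_c$, a power law with a slowly vanishing factor for $r_c<r<1/J_1$, and a pure power law for $r>1/J_1$.
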